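\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }
\newcommand{\topic}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}

\title[From Euler-Korteweg to Cahn-Hilliard: a short proof]{From nonlocal Euler-Korteweg to local Cahn-Hilliard: a short proof by freezing the potential}
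\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elbar, Gwiazda, Skrzeczkowski and \'Swierczewska-Gwiazda showed that dissipative measure-valued solutions of the nonlocal Euler-Korteweg system approach a weak solution of the degenerate Cahn-Hilliard equation when the friction is large and the interaction range is small. We give a short proof of their theorem, including the nonlocal-to-local limit that they quote from earlier work. Freezing the interaction potential at its limit reduces the high-friction step to a local relative energy estimate with one remainder. The nonlocal-to-local step follows from a two-sided bound on a Fourier symbol. The argument removes two hypotheses and gives convergence uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Euler system with strong friction and nonlocal capillarity,
\begin{equation}\label{EK}
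\begin{aligned}
&\p_t\rho+\tfrac1\eps\DIV(\rho\bu)=0,\\
&\p_t(\rho\bu)+\tfrac1\eps\DIV(\rho\bu\otimes\bu)=-\tfrac1{\eps^2}\rho\bu-\tfrac1\eps\rho\nabla\big(F'(\rho)+B_\eta\rho\big),
\end{aligned}
\end{equation}
posed on $(0,T)\times\Td$, where $\Td=\R^d/\mathbb Z^d$ and $d\ge1$. The unknowns are the density $\rho$ and the velocity $\bu$, and the potential $F$ need not be convex. Given a radial function $0\le\omega\in C_c^\infty(\R^d)$ of integral one, we let $\omega_\eta$ be the periodization of $\eta^{-d}\omega(\cdot/\eta)$ and put
\[
B_\eta\rho=\frac{\rho-\omega_\eta*\rho}{\eta^2},\qquad D=\frac12\int_{\R^d}y_1^2\,\omega(y)\,dy .
\]
As $\eps\to0$, one expects the nonlocal Cahn-Hilliard equation
\begin{equation}\label{NCH}
\p_t\rho=\DIV\big(\rho\nabla(F'(\rho)+B_\eta\rho)\big),
\end{equation}
and as $\eta\to0$, its local counterpart
\begin{equation}\label{CH}
\p_t\rho=\DIV\big(\rho\nabla(F'(\rho)-D\Delta\rho)\big).
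\end{equation}

The passage from \eqref{EK} to \eqref{CH} was justified in \cite[Theorem 1.4]{EGSS}. That proof has three parts. A classical solution of \eqref{NCH} is obtained from a fixed point construction in \cite{ES}. It is then regarded as an approximate solution of \eqref{EK}, and the full relative entropy of the two solutions is estimated. Finally, the main theorem of \cite{ES} is invoked to let $\eta\to0$. We keep \eqref{NCH} as the intermediate equation and simplify each part.

\begin{enumerate}
\item \emph{Equation \eqref{NCH} need not be solved in advance.} For fixed $\eta$, the potentials $\eta^{-2}\omega_\eta*\rho$ generated by \eqref{EK} are compact. We take a limit $V$ and solve the \emph{local} parabolic equation with drift $\nabla V$. That its solution satisfies \eqref{NCH} comes out at the end.
\item \emph{Only the convex, local part of the energy is modulated.} The relative energy contains no relative velocity and no nonlocal term. It is coercive without any Poincar\'e inequality, and its evolution has a single remainder.
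\item \emph{The entropy dissipation bounds $B_\eta\rho$ in $L^2$.} This is immediate in Fourier variables. The fourth-order term then passes to the limit as the product of a weakly and a strongly convergent sequence.
\end{enumerate}

Apart from standard tools of real analysis and the comparison principle, we quote one result: the textbook solvability of a scalar, uniformly parabolic equation (Theorem \ref{thm:LSU}). No result of \cite{EGSS} or \cite{ES} is used.

\subsection{Precise statement of the results}

\begin{Ass}[potential]\label{ass}
We have $F=F_1+F_2$ with $F_1,F_2\in C^4(\R)$. The function $F_1$ is convex and nonnegative, and for some $k\ge2$ and $C>0$,
\begin{gather*}
\tfrac1C|z|^k-C\le F_1(z)\le C|z|^k+C,\qquad \tfrac1C|z|^{k-2}-C\le F_1''(z)\le C|z|^{k-2}+C,\\
|zF_1'(z)|\le C(F_1(z)+1),\qquad |zF_1'''(z)|\le C(F_1''(z)+1).
\end{gather*}
The functions $F_2$, $F_2'$, $F_2''$ and $zF_2'''(z)$ are bounded. We set $s=\frac{2k}{k-1}$ and $s'=\frac{2k}{k+1}$.
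\end{Ass}

We abbreviate $L^q(0,T;X(\Td))$ to $L^q_tX$. Integrals without a domain are taken over $\Td$, and $\|\cdot\|_q$ is the $L^q$ norm. A \emph{classical} solution is one for which $\rho,\nabla\rho,\nabla^2\rho,\p_t\rho$ are continuous on $[0,T]\times\Td$.

\begin{Def}[{\cite[Definition 1.3]{EGSS}}]\label{def:weak}
A weak solution of \eqref{CH} with datum $\rho^0$ is a function $\rho$ with $\rho(0)=\rho^0$,
\[
\rho\in L^\infty_tL^k\cap L^\infty_tH^1\cap L^2_tH^2,\qquad \p_t\rho\in L^2_tW^{-1,s'},\qquad \sqrt{F_1''(\rho)}\,\nabla\rho\in L^2_tL^2,
\]
such that for every $\varphi\in L^2_tW^{2,\infty}$,
\begin{equation}\label{weak}
\int_0^T\langle\p_t\rho,\varphi\rangle=-\int_0^T\!\!\int\Big(D\Delta\rho\,(\nabla\rho\cdot\nabla\varphi+\rho\Delta\varphi)+\rho F''(\rho)\nabla\rho\cdot\nabla\varphi\Big).
\end{equation}
\end{Def}

Throughout, Assumption \ref{ass} is in force and the data satisfy
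\begin{equation}\label{data}
\rho^0\in C^3(\Td),\qquad \rho^0\ge\sigma>0,\qquad \|\bu^0_\eps\|_2\to0\quad\text{as }\eps\to0 .
\end{equation}
Dissipative measure-valued solutions of \eqref{EK} are recalled in Definition \ref{def:mv}.

\begin{thm}\label{thm:main}
For all small $\eta,\eps>0$, let $\rho_{\eta,\eps}$ be the density of a dissipative measure-valued solution of \eqref{EK} with data $(\rho^0,\bu^0_\eps)$. Every sequence $\eta_n\to0$ has a subsequence, not relabelled, for which there are positive numbers $\bar\eps_n\to0$ and a weak solution $\rho$ of \eqref{CH} with datum $\rho^0$ such that
\[
\rho_{\eta_n,\eps_n}\to\rho\quad\text{in }L^\infty_tL^2\qquad\text{whenever }0<\eps_n\le\bar\eps_n .
\]
The subsequence, $\bar\eps_n$ and $\rho$ do not depend on which measure-valued solutions are chosen.
\end{thm}

The first of the two limits is described by the following result.

\begin{thm}\label{thm:friction}
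Fix $\eta>0$ with $2\eta^2\|F_2''\|_\infty\le1$. For all small $\eps>0$, let $\rho_{\eta,\eps}$ be the density of a dissipative measure-valued solution of \eqref{EK} with data $(\rho^0,\bu^0_\eps)$. Then \eqref{NCH} has exactly one positive classical solution $\rho_\eta$ with datum $\rho^0$. Moreover, $\rho_{\eta,\eps}\to\rho_\eta$ in $L^\infty_tL^2$ as $\eps\to0$, uniformly in the choice of measure-valued solutions.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 1.4]{EGSS}. There the convergence is in $L^2_tL^2$, and two more hypotheses are made: the measure-valued solutions satisfy a nonlocal Poincar\'e inequality, and $\|F_2''\|_\infty$ is smaller than the inverse of the Poincar\'e constant. On the other hand, we do not recover the rate in $\eps$ of \cite[Theorem 6.1]{EGSS}, which is not part of their main theorem.

There is also a difference of normalization. In \cite{EGSS} the second moments of $\omega$ are written as $2D\delta_{ij}/d$. They should read $2D\delta_{ij}$, as here, for $B_\eta$ to converge to $-D\Delta$; see Lemma \ref{lem:symbol}.
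\end{rem}

\section{Relation to earlier work}

\topic{The high-friction limit.} The relative energy method for diffusive relaxation was developed by Lattanzio and Tzavaras \cite{LT13,LT17}. Our Gronwall argument is a reduced form of theirs, and the bound on the relative pressure in Lemma \ref{lem:pressure} is the usual one from that method. The idea of leaving a nonconvex part of the energy out of the relative energy appears in the work of Giesselmann and Tzavaras \cite{GT}. Sufficiently weak interaction potentials are treated in \cite{CPW}, and measure-valued solutions of the local Euler-Korteweg system in \cite{GGSW}. These works start from a regular solution of the limit equation. Going through \eqref{NCH} to avoid that assumption is the idea of \cite{EGSS}. The nonlocal term is also frozen in \cite{ES}, as a step in Schauder's fixed point theorem. In our argument the fluid solutions supply the fixed point.

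\topic{From nonlocal to local.} Proposition \ref{prop:local} below is essentially a special case of the theorem of Elbar and Skrzeczkowski \cite{ES}, and we start from the same energy and entropy identities, which go back to the local theory \cite{EG}. The proofs in \cite{ES,ES2} rest on Bourgain-Brezis-Mironescu-Ponce compactness and on a nonlocal gradient that obeys an approximate Leibniz rule. We replace both by the symbol bound. An $L^2$ bound on $B_\eta\rho$ is familiar for constant mobility, where it comes from the chemical potential \cite{DRST}; here it comes from the entropy. For the use of the Fourier symbol in the constant mobility problem, see \cite{AH}.

\section{Measure-valued solutions and their bounds}\label{sec:mv}

In Sections \ref{sec:mv}--\ref{sec:friction} we fix $\eta$ with $2\eta^2\|F_2''\|_\infty\le1$. Constants may depend on $\eta$, $T$, $F$, $\omega$ and the data, but not on $\eps$ or on the solution. Put
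\[
W=\frac{\omega_\eta}{\eta^2},\qquad h(z)=F(z)+\frac{z^2}{2\eta^2},\qquad p(z)=zh'(z)-h(z).
\]
Then $F'(\rho)+B_\eta\rho=h'(\rho)-W*\rho$, $p'(z)=zh''(z)$ and $h''\ge F_1''+\frac1{2\eta^2}>0$.

The next definition is that of \cite[Definitions 4.1--4.4]{EGSS}. We have written the energy in terms of $h$ and $W$, and applied the usual cut-off in time to the weak formulation. Measures are integrated as if they were functions.

\begin{Def}\label{def:mv}
Let $\nu=(\nu_{t,x})$ be a weakly-$*$ measurable family of probability measures in the variables $(\lambda_1,\lambda')\in[0,\infty)\times\R^d$. Let $m$ be a collection of measures in $L^\infty_t\mathcal M$ satisfying
\[
m^{\rho^2},\,m^{F},\,m^{\rho|\bu|^2}\ge0,\qquad |m^{\rho\bu\otimes\bu}|\le m^{\rho|\bu|^2},\qquad |m^{\rho F'}|\le C_F(m^F+m^{\rho^2}),
\]
where $C_F$ depends only on $F$. Set
\begin{align*}
\rho&=\langle\lambda_1,\nu\rangle, & J&=\eps^{-1}\langle\sqrt{\lambda_1}\lambda',\nu\rangle,\\
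K&=\langle|\lambda'|^2,\nu\rangle+m^{\rho|\bu|^2}, & S&=\langle\lambda'\otimes\lambda',\nu\rangle+m^{\rho\bu\otimes\bu},\\
\overline h&=\langle h(\lambda_1),\nu\rangle+m^h, & m^h&=m^F+\tfrac1{2\eta^2}m^{\rho^2},\\
\overline p&=\langle p(\lambda_1),\nu\rangle+m^p, & m^p&=m^{\rho F'}-m^F+\tfrac1{2\eta^2}m^{\rho^2}.
\end{align*}
At $t=0$ we assign the values $\rho=\rho^0$, $\eps J=\rho^0\bu^0_\eps$, $K=\rho^0|\bu^0_\eps|^2$ and $\overline h=h(\rho^0)$. The pair $(\nu,m)$ is a \emph{dissipative measure-valued solution} of \eqref{EK} if $\rho,\langle\lambda',\nu\rangle\in L^\infty_tL^2$ and, for all scalar $\psi$ and vector-valued $\phi$ in $C^1([0,T]\times\Td)$ and a.e.\ $t$,
\begin{align}
\Big[\int\rho\psi\Big]_0^t&=\int_0^t\!\!\int\big(\rho\,\p_t\psi+J\cdot\nabla\psi\big),\label{mass}\\
\eps^2\Big[\int J\cdot\phi\Big]_0^t&=\int_0^t\!\!\int\big(\eps^2J\cdot\p_t\phi+S:\nabla\phi-J\cdot\phi+\overline p\DIV\phi+\rho\,\phi\cdot\nabla W*\rho\big),\label{mom}
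\end{align}
\begin{equation}\label{energy}
\Big[\int\big(\tfrac12K+\overline h-\tfrac12\rho\,W*\rho\big)\Big]_0^t+\frac1{\eps^2}\int_0^t\!\!\int K\le0 .
\end{equation}
\end{Def}

The definition gives at once
\begin{equation}\label{pointwise}
|S|\le K,\qquad |m^p|\le Cm^h,\qquad 2J\cdot U\le\eps^{-2}K+\rho|U|^2
\end{equation}
for every continuous vector field $U$. The last inequality is Young's inequality under $\nu$.

\begin{lem}\label{lem:bounds}
For small $\eps$,
\begin{equation}\label{bounds}
\|\overline p\|_{L^\infty_t\mathcal M}+\|J\|_{L^2_tL^1}+\eps\|J\|_{L^\infty_tL^1}+\eps^{-2}\|S\|_{L^1_t\mathcal M}\le C .
\end{equation}
After a change on a null set of times, the potentials $V_\eps=W*\rho$ are bounded in $C^{1/2}([0,T];C^4(\Td))$. For a.e.\ $t$,
\begin{equation}\label{chain}
\Big[\frac12\int\rho V_\eps\Big]_0^t=\int_0^t\!\!\int J\cdot\nabla V_\eps .
\end{equation}
\end{lem}

\begin{proof}
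By \eqref{mass}, $\int\rho=M:=\int\rho^0$, so $0\le\int\rho V_\eps\le M^2\|W\|_\infty$. Since $h$ is bounded below, \eqref{energy} bounds $K$ and $\overline h$ in $L^\infty_t\mathcal M$ and $\eps^{-2}K$ in $L^1_t\mathcal M$. Assumption \ref{ass} gives $|p|\le C(|h|+1)$, and the Cauchy-Schwarz inequality gives $\|J\|_1^2\le M\eps^{-2}\int K$. With \eqref{pointwise}, this proves \eqref{bounds}.

Next, \eqref{mass} gives $V_\eps(t)=W*\rho^0-\int_0^t\DIV(W*J)$ for a.e.\ $t$. The H\"older bound follows because $W$ is smooth and $J$ is bounded in $L^2_tL^1$. Finally, in Fourier series, $\int\rho V_\eps=\sum_\xi\widehat W|\widehat\rho|^2$ with $\widehat W$ real and rapidly decreasing, and $\p_t\widehat\rho=-i\xi\cdot\widehat J$ by \eqref{mass}. Differentiating term by term gives \eqref{chain}.
\end{proof}

\section{Classical solutions with a frozen potential}

We use the following special case of \cite[Chapter V, Theorem 8.1]{LSU}. That theorem is stated on $\R^d$; by its uniqueness assertion, periodic data give a periodic solution.

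\begin{thm}\label{thm:LSU}
Let $a\in C^2(\R)$ lie between two positive constants, let $b\in C^{1/2}([0,T];C^2(\Td;\R^d))$, and let $\rho^0\in C^3(\Td)$. Then $\p_tP=\DIV(a(P)\nabla P-Pb)$ has a classical solution with $P(0)=\rho^0$.
\end{thm}

\begin{lem}[existence]\label{lem:frozen}
For every $V\in C^{1/2}([0,T];C^3(\Td))$ there is a positive classical solution of
\begin{equation}\label{frozen}
\p_tP+\DIV(PU)=0,\qquad U=\nabla\big(V-h'(P)\big),\qquad P(0)=\rho^0 .
\end{equation}
\end{lem}

\begin{proof}
Let $L=\|\Delta V\|_\infty$ and $I=[\sigma e^{-LT},\|\rho^0\|_\infty e^{LT}]$. Apply Theorem \ref{thm:LSU} with $b=\nabla V$ and a function $a$ that equals $p'$ near $I$. The solution satisfies the linear equation
\[
\p_tP=a(P)\Delta P+\big(a'(P)\nabla P-\nabla V\big)\cdot\nabla P-(\Delta V)P .
\]
Its coefficients are bounded, $\sigma e^{-Lt}$ is a subsolution, and $\|\rho^0\|_\infty e^{Lt}$ is a supersolution. By comparison $P$ takes values in $I$. Hence $a(P)\nabla P=P\nabla h'(P)$.
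\end{proof}

\begin{lem}[uniqueness]\label{lem:unique}
Equation \eqref{NCH} has at most one positive classical solution with datum $\rho^0$.
\end{lem}

\begin{proof}
The difference $w=P_1-P_2$ of two such solutions satisfies $\p_tw=\DIV(p'(P_1)\nabla w+Q)$, where
\[
Q=(p'(P_1)-p'(P_2))\nabla P_2-w\,\nabla W*P_1-P_2\nabla W*w .
\]
Here $\|Q\|_2\le C\|w\|_2$ and $p'(P_1)\ge c>0$. Testing with $w$ gives $\frac{d}{dt}\|w\|_2^2\le C\|w\|_2^2$, so $w=0$.
\end{proof}

\section{Convergence of nonlocal Euler-Korteweg to nonlocal Cahn-Hilliard}\label{sec:friction}

We write $f(z|r)=f(z)-f(r)-f'(r)(z-r)$.

\begin{proof}[Proof of Theorem \ref{thm:friction}]
Take any sequence $\eps\to0$ and any corresponding dissipative measure-valued solutions.

\step{Step 1: Freezing the potential.} By Lemma \ref{lem:bounds} and the Arzel\`a-Ascoli theorem, along a subsequence,
\[
V_\eps\to V\ \text{ in }C([0,T];C^3),\qquad V\in C^{1/2}([0,T];C^3).
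\]
Let $P$ and $U$ be given by Lemma \ref{lem:frozen}. They do not depend on $\eps$, and $U\in C([0,T];C^1)$. Define
\begin{equation}\label{H}
H(t)=\int\Big(\tfrac12K+\overline h-\rho h'(P)+p(P)\Big)=\int\Big(\tfrac12K+\langle h(\lambda_1|P),\nu\rangle+m^h\Big).
\end{equation}
The three terms on the right are nonnegative, $H\in L^\infty(0,T)$, and $H(0)=\frac12\int\rho^0|\bu^0_\eps|^2\to0$. Below, $o(1)$ denotes a function of $t$ that tends to zero in $L^\infty(0,T)$ along the subsequence.

\step{Step 2: Darcy's law.} We claim that
\begin{equation}\label{darcy}
\int_0^t\!\!\int\big(J\cdot\phi-\overline p\DIV\phi-\rho\,\phi\cdot\nabla V\big)=o(1)\qquad\text{for every }\phi\in C([0,T];C^1).
\end{equation}
If $\phi$ is also $C^1$ in time, this follows from \eqref{mom}, \eqref{bounds} and $\nabla V_\eps\to\nabla V$. By \eqref{bounds}, the left side is at most $C\|\phi\|_{C([0,T];C^1)}$ in absolute value. The general case therefore follows by density.

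\step{Step 3: The relative energy.} By \eqref{energy}, \eqref{chain} and \eqref{bounds},
\[
\Big[\int\big(\tfrac12K+\overline h\big)\Big]_0^t\le\int_0^t\!\!\int\big(J\cdot\nabla V-\eps^{-2}K\big)+o(1).
\]
Subtract \eqref{mass} with $\psi=h'(P)$. Then use, in this order, the last inequality of \eqref{pointwise}, identity \eqref{darcy} with $\phi=U$, and $U-\nabla V=-\nabla h'(P)$:
\begin{align*}
\Big[\int\big(\tfrac12K+\overline h-\rho h'(P)\big)\Big]_0^t
&\le\int_0^t\!\!\int\big(J\cdot U-\eps^{-2}K-\rho\,\p_th'(P)\big)+o(1)\\
&\le\int_0^t\!\!\int\big(\rho|U|^2-J\cdot U-\rho\,\p_th'(P)\big)+o(1)\\
&=-\int_0^t\!\!\int\big(\overline p\DIV U+\rho\,(\p_t+U\cdot\nabla)h'(P)\big)+o(1).
\end{align*}
Equation \eqref{frozen} says that $(\p_t+U\cdot\nabla)P=-P\DIV U$. Hence
\[
(\p_t+U\cdot\nabla)h'(P)=-p'(P)\DIV U,\qquad \frac{d}{dt}\int p(P)=\int\big(p(P)-Pp'(P)\big)\DIV U .
\]
Inserting the first identity and adding the second, we obtain
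\[
H(t)\le-\int_0^t\!\!\int\big(\langle p(\lambda_1|P),\nu\rangle+m^p\big)\DIV U+o(1)\le C\int_0^tH+o(1).
\]
The last inequality uses $|p(z|r)|\le Ch(z|r)$ from Lemma \ref{lem:pressure}, and $|m^p|\le Cm^h$. Gronwall's lemma gives $H=o(1)$.

\step{Step 4: Identification of the limit.} By Jensen's inequality and Lemma \ref{lem:pressure},
\begin{equation}\label{coercive}
\|\rho-P\|_2^2\le\int\langle|\lambda_1-P|^2,\nu\rangle\le4\eta^2H=o(1).
\end{equation}
Consequently $V=\lim W*\rho=W*P$, and \eqref{frozen} is exactly \eqref{NCH}. By Lemma \ref{lem:unique}, the solution $\rho_\eta:=P$ does not depend on the choices made. Thus every sequence of solutions with $\eps\to0$ has a subsequence along which $H$, formed with $\rho_\eta$, tends to zero in $L^\infty(0,T)$. It follows that $\|H\|_{L^\infty(0,T)}\to0$ as $\eps\to0$, uniformly over all solutions, and \eqref{coercive} finishes the proof.
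\end{proof}

\section{Convergence of nonlocal to local Cahn-Hilliard}

In this section constants do not depend on $\eta$.

\begin{proposition}\label{prop:local}
Let $\rho_\eta$ be positive classical solutions of \eqref{NCH} with datum $\rho^0$, for a sequence $\eta\to0$. A subsequence converges in $C([0,T];L^2)\cap L^2_tH^1$ to a weak solution of \eqref{CH} with datum $\rho^0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:symbol}, $B_\eta$ is a Fourier multiplier whose symbol satisfies
\[
c_0\min(|\xi|^2,\eta^{-2})\le b_\eta(\xi)\le D|\xi|^2,\qquad b_\eta(\xi)\to D|\xi|^2 .
\]
For scalar or vector-valued $f$, put $N_\eta(f)=\int f\cdot B_\eta f=\sum_\xi b_\eta|\widehat f|^2$. The lower and the upper bound give, respectively,
\begin{gather}
\sum_{|\xi|>R}|\widehat f(\xi)|^2\le\frac{N_\eta(f)}{c_0R^2}\qquad\text{if }\eta\le1/R,\label{tail}\\
\|B_\eta f\|_2^2=\sum_\xi b_\eta^2|\widehat f|^2\le D\sum_\xi b_\eta|\xi|^2|\widehat f|^2=D\,N_\eta(\nabla f).\label{key}
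\end{gather}
Write $P=\rho_\eta$ and $\mu=F'(P)+B_\eta P$.

\step{Step 1: Energy and entropy.} Testing \eqref{NCH} with $\mu$ and with $\log P$ gives
\begin{gather*}
\frac{d}{dt}\Big(\tfrac12N_\eta(P)+\int F(P)\Big)+\int P|\nabla\mu|^2=0,\\
\frac{d}{dt}\int P\log P+N_\eta(\nabla P)+\int F''(P)|\nabla P|^2=0 .
\end{gather*}
Since $N_\eta(\rho^0)\le D\|\nabla\rho^0\|_2^2$, the first identity yields
\begin{equation}\label{est1}
\sup_t\big(N_\eta(P)+\|P\|_k^k\big)+\int_0^T\!\!\int P|\nabla\mu|^2\le C .
\end{equation}
Let $A=1+\|F_2''\|_\infty$ and fix $R_0$ with $c_0R_0^2\ge2A$. For $\eta\le1/R_0$, inequality \eqref{tail} applied to $\nabla P$ gives
\[
A\|\nabla P\|_2^2\le AR_0^2\|P\|_2^2+\tfrac12N_\eta(\nabla P).
\]
As $F''\ge1+F_1''-A$ and $P\log P\ge-1$, the second identity yields
\begin{equation}\label{est2}
\int_0^TN_\eta(\nabla P)+\int_0^T\!\!\int\big(1+F_1''(P)\big)|\nabla P|^2\le C .
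\end{equation}

\step{Step 2: Compactness.} H\"older's inequality gives $\|P\nabla\mu\|_{s'}\le\|P\|_k^{1/2}\|\sqrt P\nabla\mu\|_2$. So $\p_tP$ is bounded in $L^2_tW^{-1,s'}$, and each coefficient $\widehat P(\cdot,\xi)$ is bounded in $H^1(0,T)$. Along a diagonal subsequence, each coefficient converges uniformly on $[0,T]$. The high frequencies of $P$ and $\nabla P$ are uniformly small by \eqref{tail}, \eqref{est1} and \eqref{est2}. Therefore
\[
P\to\rho\ \text{ in }C([0,T];L^2)\cap L^2_tH^1,\qquad \p_tP\rightharpoonup\p_t\rho\ \text{ in }L^2_tW^{-1,s'},
\]
for some $\rho\ge0$ with $\rho(0)=\rho^0$. We may also assume that $P$ and $\nabla P$ converge a.e.

Fatou's lemma in \eqref{est1} and \eqref{est2}, with $b_\eta(\xi)\to D|\xi|^2$, gives
\[
\rho\in L^\infty_tL^k\cap L^\infty_tH^1\cap L^2_tH^2,\qquad \sqrt{1+F_1''(\rho)}\,\nabla\rho\in L^2_tL^2 .
\]
By \eqref{key} and \eqref{est2}, $B_\eta P$ is bounded in $L^2_tL^2$. Its Fourier coefficients converge to those of $-D\Delta\rho$, so
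\[
B_\eta P\rightharpoonup-D\Delta\rho\quad\text{in }L^2_tL^2 .
\]

\step{Step 3: The term with $F''$.} Let $G=(1+P)^{k/2}$. For $z\ge0$, Assumption \ref{ass} gives $(1+z)^{k-2}\le C(1+F_1''(z))$ and $|F''(z)|\le C(1+z)^{k-2}$. Hence $G$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, and
\begin{equation}\label{G}
|PF''(P)\nabla P|\le C\,G|\nabla G| .
\end{equation}
By the Gagliardo-Nirenberg inequality, $G$ is bounded in $L^{2+4/d}((0,T)\times\Td)$. So \eqref{G} is bounded in $L^{(d+2)/(d+1)}((0,T)\times\Td)$, and Vitali's theorem gives
\[
PF''(P)\nabla P\to\rho F''(\rho)\nabla\rho\quad\text{in }L^1_tL^1 .
\]
Since \eqref{G} is also bounded in $L^2_tL^1$, the limit belongs to that space.

\step{Step 4: The equation.} For $\varphi\in L^\infty_tW^{2,\infty}$, integration by parts in \eqref{NCH} gives
\[
\int_0^T\!\!\int\p_tP\,\varphi=\int_0^T\!\!\int\Big(B_\eta P\,(\nabla P\cdot\nabla\varphi+P\Delta\varphi)-PF''(P)\nabla P\cdot\nabla\varphi\Big).
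\]
The factor multiplying $B_\eta P$ converges strongly in $L^2_tL^2$, so Steps 2 and 3 give \eqref{weak}. For $\varphi\in L^2_tW^{2,\infty}$, apply this to $\varphi\,\mathbf 1_{\{t:\,\|\varphi(t)\|_{W^{2,\infty}}\le j\}}$ and let $j\to\infty$. Dominated convergence applies because $\Delta\rho\,\nabla\rho$, $\rho\Delta\rho$ and $\rho F''(\rho)\nabla\rho$ belong to $L^2_tL^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $n$, Theorem \ref{thm:friction} provides $\rho_{\eta_n}$. It also provides $\bar\eps_n\in(0,1/n]$ such that $\|\rho_{\eta_n,\eps}-\rho_{\eta_n}\|_{L^\infty_tL^2}\le1/n$ for all $\eps\le\bar\eps_n$ and all choices of solutions. By Proposition \ref{prop:local}, a subsequence of $\rho_{\eta_n}$ converges in $L^\infty_tL^2$ to a weak solution $\rho$ of \eqref{CH}. The triangle inequality concludes the proof.
\end{proof}

\section{Convergence of the Young measure and the concentration measures}

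The statements of \cite[Section 7]{EGSS} on the other components of the solution need no further estimate. For fixed $\eta$, \eqref{H}, \eqref{coercive} and the inequalities between the components of $m$ give
\[
\esssup_{t}\Big(\int\big\langle|\lambda_1-\rho_\eta|^2+|\lambda'|^2,\nu\big\rangle+\|m(t)\|_{TV}\Big)\le C_\eta\|H\|_{L^\infty(0,T)}\to0\quad\text{as }\eps\to0 .
\]
The integrand is the squared $2$-Wasserstein distance from $\nu_{t,x}$ to the Dirac mass at $(\rho_\eta(t,x),0)$, and it dominates $|\langle\lambda',\nu\rangle|^2$. After decreasing $\bar\eps_n$, the left side also tends to zero along the sequences of Theorem \ref{thm:main}, with $\rho$ in place of $\rho_\eta$.

\appendix
\section{Two elementary inequalities}

\begin{lem}\label{lem:symbol}
For $\xi\in2\pi\mathbb Z^d$ we have $B_\eta e^{i\xi\cdot x}=b_\eta(\xi)e^{i\xi\cdot x}$, where
\[
c_0\min(|\xi|^2,\eta^{-2})\le b_\eta(\xi)\le D|\xi|^2,\qquad \lim_{\eta\to0}b_\eta(\xi)=D|\xi|^2,
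\]
and $c_0>0$ depends only on $\omega$.
\end{lem}

\begin{proof}
We have $b_\eta(\xi)=\eta^{-2}g(\eta\xi)$ with $g(\zeta)=\int_{\R^d}(1-\cos(\zeta\cdot y))\,\omega(y)\,dy$. Since $\omega$ is radial, Taylor's formula gives $g(\zeta)\le D|\zeta|^2$ and $g(\zeta)=D|\zeta|^2+O(|\zeta|^4)$. Moreover, $g$ is continuous, is positive away from the origin, and tends to $1$ at infinity. Hence $g(\zeta)\ge c_0\min(|\zeta|^2,1)$.
\end{proof}

\begin{lem}\label{lem:pressure}
If $2\eta^2\|F_2''\|_\infty\le1$, then for all $z,r\ge0$,
\[
h(z|r)\ge\frac{(z-r)^2}{4\eta^2},\qquad |p(z|r)|\le C_\eta\,h(z|r).
\]
\end{lem}

\begin{proof}
We have $h''\ge F_1''+\frac1{2\eta^2}$. By Assumption \ref{ass},
\[
|p''(z)|=|h''(z)+zF'''(z)|\le h''(z)+C(F_1''(z)+1)\le C_\eta h''(z).
\]
Both claims now follow from $f(z|r)=(z-r)^2\int_0^1(1-\theta)f''(r+\theta(z-r))\,d\theta$.
\end{proof}

\end{document}
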